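# A short proof of the Murnaghan–Nakayama rule for the Hecke–Clifford algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jing and Liu proved a Murnaghan–Nakayama rule that computes the irreducible characters of the Hecke–Clifford algebra by removing generalized double strips. We prove this rule in about a page, using only the Frobenius formula and the classical Pieri rule. The argument counts runs in two 0–1 sequences and treats all shapes at once. It also shows that the alternating sums in the rule satisfy a three-term recurrence.

## 1. Known results and what is new

Wan and Wang [WW] proved a Frobenius formula for the irreducible characters of the Hecke–Clifford algebra $\mathcal H_n^c$. From it, Jing and Liu [JL1] derived a Murnaghan–Nakayama rule (Theorem 1 below), the spin analogue of Ram's rule [Ra]. Their proof has two stages.

* **(a) Identifying the coefficients.** Vertex operator relations, an induction and Wick's theorem express the coefficients as Pfaffians. The Józefiak–Pragacz formula [JP] identifies these with the values $Q_{\lambda/\nu}(q,-1)$ of skew Schur $Q$-functions.
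* **(b) Evaluating them.** For a single ribbon, the Pfaffian is reduced to a determinant, which is expanded by induction. Shapes with two ribbons are handled by a case analysis of shifted tableaux, and the general formula is deduced from these cases.

The simplest proof I know of is the later one in [JL2]. It replaces stage (a) by a specialization of the Cauchy identity for Macdonald polynomials; see [JL3] for a Hopf-algebraic generalization of that step. The evaluation (b), which is the combinatorial content of the rule, is still needed as a separate ingredient.

This paper contributes two things.

1. **A direct proof that replaces both stages (Section 3).** It uses no vertex operators, Pfaffians, determinants, Cauchy identity or skew $Q$-functions. It makes no case distinction on the number of ribbons or on how the shape meets the main diagonal. Its two inputs, (F) and (P) below, are also inputs of [JL1].
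2. **A simpler form of the weights (Section 4).** In [JL1], a ribbon with $r$ rows contributes an alternating sum of $2^{r-1}$ products. We compute this sum by a three-term recurrence with one step per box.

Section 5 gives short proofs of the Pfaffian form of the rule and of the spin bitrace formula, the other two headline results of [JL1]. Those proofs use standard methods and are not needed for Theorem 1. No result of [JL1], [JL2] or [JL3] is used anywhere.

Two ideas in Section 3 are classical. Applying Pieri rules twice is the usual route to Ram's rule in type $A$; see [Ra] and [JL2, §4.2]. The final inclusion–exclusion is MacMahon's argument for ribbon Schur functions; see [BW] for ribbon $Q$-functions. The simplification comes from observation (4), which determines both the admissible intermediate shapes and their powers of 2.

## 2. Statement

### Shapes

For a strict partition $\lambda$ of length $\ell(\lambda)$, put
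$$\epsilon(\lambda)=\lfloor \ell(\lambda)/2\rfloor,\qquad \lambda'_j=\#\{i:\lambda_i\ge j\}\quad(j\ge1).$$
The $j$-th diagonal of the shifted diagram of $\lambda$ consists of the boxes $(i,i+j-1)$ with $1\le i\le\lambda'_j$.

All sequences below are finitely supported integer sequences indexed by $j\ge1$. Write $\Delta u_j=u_j-u_{j+1}$ and $|u|=\sum_j u_j$. A sequence equals $\kappa'$ for some strict partition $\kappa$ exactly when all its differences lie in $\{0,1\}$. For a 0–1 sequence $u$, let $\operatorname{run}(u)$ be the number of maximal runs of 1s.

For strict partitions $\nu\subseteq\lambda$, the shifted skew shape $\lambda/\nu$ has
$$d_j=\lambda'_j-\nu'_j$$
boxes on its $j$-th diagonal. It is a *generalized strip* if all $d_j\le1$. (In [JL1] this is phrased as having no $2\times2$ block; a block truncated by the main diagonal must also be excluded.) It is a *generalized double strip* if there is a strict $\kappa$ with $\nu\subseteq\kappa\subseteq\lambda$ such that $\kappa/\nu$ and $\lambda/\kappa$ are generalized strips. In that case all $d_j\le 2$.

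Call a box *single* if it is alone on its diagonal in $\lambda/\nu$. A single box on diagonal $j$ lies in row $\lambda'_j$. So if $d_j=d_{j+1}=1$, the two single boxes are adjacent. The step from the first to the second is *horizontal* (to the right) if $\Delta\lambda'_j=0$, and *vertical* (upward) if $\Delta\lambda'_j=1$. The connected components of the set of single boxes therefore correspond to the maximal runs of 1s in $d$. We call them the *ribbons* of $\lambda/\nu$.

### Weights

Define $f_k=f_k(x,y)$ by
$$F(z)=\sum_{k\ge0}f_kz^k=\frac{1+xz}{1-xz}\cdot\frac{1+yz}{1-yz}.$$
Thus $f_0=1$ and
$$f_k=2\Big(x^k+2\sum_{0<i<k}x^iy^{k-i}+y^k\Big)\qquad(k\ge1).\tag{1}$$
For a ribbon $\xi$ with $r$ rows, set
$$R_\xi=\sum_\tau(-1)^{r-\ell(\tau)}f_{\tau_1}f_{\tau_2}\cdots f_{\tau_{\ell(\tau)}}.$$
Here $\tau$ runs over the coarsenings of the sequence of row lengths of $\xi$, that is, the compositions obtained by merging consecutive rows. It does not matter whether the rows are read upward or downward.

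For a generalized double strip $\lambda/\nu$, let $c=\#\{j:d_j=2\}$. Let $\chi=1$ if $d_1=\ell(\lambda)-\ell(\nu)$ equals 2, and $\chi=0$ otherwise. Define
$$W_{\lambda/\nu}(x,y)=2^{\chi}(xy)^c\prod_{\text{ribbons }\xi}R_\xi .$$
Then $W_{\lambda/\nu}(q,-1)$ is the weight $wt_q(\lambda/\nu)$ of [JL1].

### The rule

Let $T_1,\dots,T_{n-1}$ be the even generators of $\mathcal H^c_n$, normalized by $(T_i-q)(T_i+1)=0$ with $q$ an indeterminate. For a partition $\mu$ of $n$, let $T_\mu$ be the product $T_1T_2\cdots T_{n-1}$ with the factors of index $\mu_1,\ \mu_1+\mu_2,\dots$ omitted. The irreducible characters $\zeta^\lambda$ are indexed by the strict partitions of $n$. Write $\zeta^\lambda_\mu=\zeta^\lambda(T_\mu)$, with $\zeta^\emptyset_\emptyset=1$.

**Theorem 1** (Jing–Liu). *Let $\lambda$ be a strict partition of $n$, and let $\mu$ be any partition of $n$. Let $\bar\mu$ be obtained from $\mu$ by deleting one part $k$. Then*
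$$\zeta^\lambda_\mu=\frac1{q-1}\sum_\nu 2^{\epsilon(\nu)-\epsilon(\lambda)}\,W_{\lambda/\nu}(q,-1)\,\zeta^\nu_{\bar\mu},$$
*where $\nu$ runs over the strict partitions such that $\lambda/\nu$ is a generalized double strip with $k$ boxes.*

The statement in [JL1] is the case where $\mu$ has odd parts and $k=\mu_1$.

### The two inputs

Schur's functions $P_\lambda=2^{-\ell(\lambda)}Q_\lambda$, for $\lambda$ strict, form a basis of $\Gamma=\mathbb Q[p_1,p_3,p_5,\dots]$. Put
$$Q(z)=\sum_{k\ge0}Q_kz^k=\exp\Big(\sum_{n\text{ odd}}\frac2n\,p_nz^n\Big),\qquad \sum_{k\ge0}g_kz^k=Q(qz)Q(-z),$$
and $g_\mu=\prod_i g_{\mu_i}$.

**Frobenius formula** [WW, §3]. For every partition $\mu$ of $n$,
$$g_\mu=(q-1)^{\ell(\mu)}\sum_\lambda 2^{\epsilon(\lambda)}\zeta^\lambda_\mu\,P_\lambda ,\tag{F}$$
where $\lambda$ runs over the strict partitions of $n$.

**Pieri rule** [Mac, III (8.15)]. For every strict partition $\nu$,
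$$Q(x)P_\nu=\sum_\kappa 2^{\operatorname{run}(u)}x^{|u|}P_\kappa,\tag{P}$$
where $\kappa$ runs over the strict partitions such that $u=\kappa'-\nu'$ is a 0–1 sequence.

## 3. The proof

We prove the following identity, for every strict partition $\nu$:
$$Q(x)Q(y)P_\nu=\sum_{\lambda}W_{\lambda/\nu}(x,y)\,P_\lambda ,\tag{2}$$
where $\lambda/\nu$ runs over the generalized double strips.

This implies Theorem 1. Put $x=qz$ and $y=-z$, and take the coefficient of $z^k$. This gives $g_kP_\nu=\sum_\lambda W_{\lambda/\nu}(q,-1)P_\lambda$, summed over the generalized double strips with $k$ boxes. Now substitute (F) into both sides of $g_\mu=g_kg_{\bar\mu}$ and compare the coefficients of $P_\lambda$.

**Proof of (2).** Apply (P) twice. With $d=\lambda'-\nu'$, the coefficient of $P_\lambda$ in $Q(x)Q(y)P_\nu$ is
$$C_{\lambda\nu}=\sum 2^{\operatorname{run}(u)+\operatorname{run}(v)}x^{|u|}y^{|v|}.\tag{3}$$
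The sum is over the decompositions $d=u+v$ into 0–1 sequences for which $\kappa':=\nu'+u=\lambda'-v$ has all differences in $\{0,1\}$. By definition, the sum is empty unless $\lambda/\nu$ is a generalized double strip. Assume that it is one, with $m$ ribbons.

Consider any decomposition $d=u+v$ into 0–1 sequences. The pair $(u_j,v_j)$ is forced when $d_j$ is 0 or 2, and these diagonals contribute $(xy)^c$ to the monomial. So a decomposition amounts to a colouring of the single boxes, with colour $x$ if $u_j=1$ and colour $y$ if $v_j=1$. Call $j$ a *switch* if $d_j=d_{j+1}=1$ and the two boxes have different colours. Then:
$$\text{at a switch, }\ \Delta u_j=-\Delta v_j=\pm1;\qquad\text{at every other } j,\ \ \Delta u_j=0\ \text{ or }\ \Delta v_j=0.\tag{4}$$
Indeed, $\Delta u_j+\Delta v_j=\Delta\lambda'_j-\Delta\nu'_j$ has absolute value at most 1. If both summands are nonzero, they must be opposite, and that says exactly that $j$ is a switch.

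*Which colourings occur.* We have
$$\Delta\kappa'_j=\Delta\nu'_j+\Delta u_j=\Delta\lambda'_j-\Delta v_j .$$
By (4), this lies in $\{0,1\}$ automatically unless $j$ is a switch. At a switch it equals $\Delta\lambda'_j+\Delta u_j$. Hence a colouring occurs in (3) exactly when its horizontal switches go from $x$ to $y$ and its vertical switches go from $y$ to $x$.

*The power of 2.* Every run has two ends, so $2\operatorname{run}(u)=u_1+\sum_j|\Delta u_j|$. Adding the same identity for $v$ and using (4) gives
$$2\operatorname{run}(u)+2\operatorname{run}(v)=d_1+\sum_j|\Delta d_j|+2\,\#\{\text{switches}\}.$$
Let $b$ be the 0–1 sequence $d \bmod 2$, which has $m$ runs. Then $d_1=b_1+2\chi$. Also $|\Delta d_j|=|\Delta b_j|$, because $|\Delta d_j|\le1$. Therefore
$$\operatorname{run}(u)+\operatorname{run}(v)=\chi+m+\#\{\text{switches}\}.$$

It follows that $C_{\lambda\nu}$ is $2^\chi(xy)^c$ times a product over the ribbons. The factor for a ribbon $\xi$ with $N$ boxes is
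$$2\sum_{w\in\{x,y\}^N}w_1\cdots w_N\prod_{i=1}^{N-1}K_i(w_i,w_{i+1}).\tag{5}$$
Here $K_i=H$ if the $i$-th step of $\xi$ is horizontal and $K_i=V$ if it is vertical, where, with rows and columns indexed by $x,y$,
$$H=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad V=\begin{pmatrix}1&0\\2&1\end{pmatrix}.$$

*The ribbon factor.* If all steps are horizontal, (5) equals $f_N$ by (1). In general, write $V(w_i,w_{i+1})=2-H(w_i,w_{i+1})$ at each vertical step and expand. Choosing $-H$ merges the two rows and contributes a sign. Choosing $2$ cuts the ribbon at that step and supplies the leading factor 2 of the new piece. The choices thus correspond to the coarsenings $\tau$ of the $r$ row lengths, and $\tau$ contributes $(-1)^{r-\ell(\tau)}\prod_if_{\tau_i}$. Hence (5) equals $R_\xi$.

This proves (2) and Theorem 1. $\square$

**Remark.** A constant colouring has no switches, so it always occurs. Thus $\lambda/\nu$ is a generalized double strip if and only if every diagonal has at most two boxes.

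## 4. A three-term recurrence for the weights

**Proposition 2.** *Number the boxes of a ribbon $\xi$ consecutively from $1$ to $N$, starting at the lower left. For $1<i<N$, put $\sigma_i=-1$ if $\xi$ turns at box $i$, and $\sigma_i=1$ otherwise. Then $R_\xi=R_N$, where*
$$R_1=2(x+y),\qquad R_2=2(x+y)^2,\qquad R_{i+1}=(x+y)R_i-\sigma_i\,xy\,R_{i-1}.$$

*Proof.* Let $R_i$ be the sum (5) for the first $i$ boxes. Split it as $X_i+Y_i$ according to whether $w_i$ is $x$ or $y$, so that $X_1=2x$ and $Y_1=2y$. Put $t_i=1$ if the $i$-th step is horizontal and $t_i=-1$ if it is vertical. Since $K_i(x,y)=1+t_i$ and $K_i(y,x)=1-t_i$,
$$X_{i+1}=x(R_i-t_iY_i),\qquad Y_{i+1}=y(R_i+t_iX_i).$$
With $S_i=yX_i-xY_i$, this gives
$$R_{i+1}=(x+y)R_i+t_iS_i,\qquad S_{i+1}=-t_i\,xy\,R_i,\qquad S_1=0.$$
Eliminate $S_i$ and use $\sigma_i=t_{i-1}t_i$. $\square$

At $(x,y)=(q,-1)$ the recurrence reads $R_{i+1}=(q-1)R_i+\sigma_i\,qR_{i-1}$. So $R_\xi(q,-1)$ is $2(q-1)$ times a monic integer polynomial of degree $N-1$. In particular, none of the weights in Theorem 1 is zero.

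**Example.** Take $\lambda=(4,2,1)$, $\mu=(5,1,1)$ and $k=5$. The only possible $\nu$ is $(2)$, and $d=(2,1,1,1)$. Thus $c=\chi=1$, and there is one ribbon, with three boxes and a turn. Its factor is
$$2(q-1)^3-2q(q-1)=2(q-1)(q^2-3q+1).$$
Since $\zeta^{(2)}_{(1,1)}=4$, Theorem 1 gives $\zeta^\lambda_\mu=-8q(q^2-3q+1)$. This agrees with the table in [JL1].

## 5. The Pfaffian form and the spin bitrace

Here we use the standard inner product on $\Gamma$ [Mac, III.8]. It satisfies $\langle p_\pi,p_\rho\rangle=2^{-\ell(\pi)}z_\pi\delta_{\pi\rho}$ and $\langle P_\lambda,Q_\nu\rangle=\delta_{\lambda\nu}$. The adjoint of multiplication by $p_n$ is $\frac n2\,\partial/\partial p_n$. By Taylor's formula,
$$\text{the adjoint of multiplication by }\exp\Big(\sum_{n\text{ odd}}\tfrac2n a_np_n\Big)\text{ is the substitution }p_n\mapsto p_n+a_n.\tag{6}$$

### The Pfaffian form

Put $f_k=0$ for $k<0$. Since $F(z)F(-z)=1$, the formula
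$$\sum_{a,b\ge0}f_{a,b}\,z^aw^b=\frac{z-w}{z+w}\big(F(z)F(w)-1\big)$$
defines a skew-symmetric array. For $a>0$ it gives $f_{a,b}=f_af_b+2\sum_{i=1}^b(-1)^if_{a+i}f_{b-i}$. Define $Q_{a,b}$ from $Q(z)$ in the same way. Schur's definition of $Q_\lambda$ is $\operatorname{Pf}(Q_{\lambda_i,\lambda_j})$, with a zero part appended if $\ell(\lambda)$ is odd [Mac, III.8].

Let $s=\ell(\lambda)$. Write $\nu=(\nu_1,\dots,\nu_r)$, appending a zero part if necessary to make $r+s$ even. Set
$$M(\lambda/\nu)=\begin{pmatrix}A&B\\-B^{\mathsf T}&0\end{pmatrix},\qquad A=(f_{\lambda_i,\lambda_j})_{s\times s},\qquad B=(f_{\lambda_i-\nu_{r+1-j}})_{s\times r}.$$
At $(x,y)=(q,-1)$ this is the matrix $\hat M$ of [JL1]. Their other two versions differ from it by simultaneously permuting and rescaling rows and columns.

**Proposition 3** [JL1]. *We have $C_{\lambda\nu}=\operatorname{Pf}M(\lambda/\nu)$. Hence the adjoint of multiplication by $g_k$ satisfies*
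$$g_k^*Q_\lambda=\sum_{\nu\subseteq\lambda,\ |\lambda/\nu|=k}\operatorname{Pf}M(\lambda/\nu)\big|_{x=q,\,y=-1}\;Q_\nu .$$

The proof is the minor-summation argument for the Józefiak–Pragacz formula (compare [Ok, §6]), written in an exterior algebra.

*Proof.* Let $\phi$ be the adjoint of multiplication by $Q(x)Q(y)$, so that $\phi(Q_\lambda)=\sum_\nu C_{\lambda\nu}Q_\nu$. By (6), $\phi$ is a ring homomorphism with $\phi(Q(z))=F(z)Q(z)$. Applying it to the generating function of the $Q_{a,b}$ gives
$$\phi(Q_{a,b})=f_{a,b}+\sum_{h,k\ge0}f_{a-h}f_{b-k}Q_{h,k}.\tag{7}$$

For elements $v_i$ of degree one in an exterior algebra, and a skew-symmetric matrix $D$, the definition of the Pfaffian gives
$$\exp\Big(\sum_{i<j}D_{ij}v_iv_j\Big)=\sum_{|I|\text{ even}}\operatorname{Pf}(D_I)\prod_{i\in I}v_i,\tag{8}$$
with products taken in increasing order. Take anticommuting generators $\theta_1,\dots,\theta_s$ and put
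$$\omega=\sum_{i<j}f_{\lambda_i,\lambda_j}\theta_i\theta_j,\qquad \eta_h=\sum_if_{\lambda_i-h}\theta_i .$$
Suppose first that $s$ is even. By (7) and (8), $\phi(Q_\lambda)$ is the coefficient of $\theta_1\cdots\theta_s$ in
$$\exp\Big(\omega+\sum_{h>k\ge0}Q_{h,k}\eta_h\eta_k\Big)=e^\omega\sum_\nu Q_\nu\,\eta_{\nu_1}\cdots\eta_{\nu_r}.$$
Therefore
$$C_{\lambda\nu}=[\theta_1\cdots\theta_s]\ e^\omega\,\eta_{\nu_1}\cdots\eta_{\nu_r}.\tag{9}$$

If $s$ is odd, apply the same argument with an extra part $\lambda_{s+1}=0$ and an extra last generator $\theta$. This multiplies $e^\omega$ by $1+\eta_0\theta$ and replaces $\eta_0$ by $\eta_0+\theta$. Note that $(\eta_0+\theta)(1+\eta_0\theta)=\eta_0+\theta$. So extracting $\theta$ supplies a final factor $\eta_0$ when $\ell(\nu)$ is even, and removes the factor for the zero part when $\ell(\nu)$ is odd. This is again (9), with $r+s$ even.

Finally, adjoin generators $\psi_r,\dots,\psi_1$. By (8), $\operatorname{Pf}M(\lambda/\nu)$ is the coefficient of $\theta_1\cdots\theta_s\psi_r\cdots\psi_1$ in $\exp(\omega+\sum_j\eta_{\nu_j}\psi_j)$. This equals (9), because $\prod_j(\eta_{\nu_j}\psi_j)=\eta_{\nu_1}\cdots\eta_{\nu_r}\psi_r\cdots\psi_1$. $\square$

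### The spin bitrace

The definition of $T_\mu$ makes sense for compositions $\mu$. Its character values do not depend on the order of the parts, because the corresponding permutations have minimal length in one conjugacy class [GP]. So (F) also holds for compositions.

For compositions $\mu,\rho$ of $n$, let $\operatorname{sbtr}(\mu,\rho)$ be the trace of $h\mapsto T_\mu hT_\rho$ on $\mathcal H_n^c$. Define $\alpha_k$ by
$$\alpha(z)=\sum_{k\ge0}\alpha_kz^k=\exp\Big(\sum_{k\text{ odd}}\frac2k(q^k-1)^2z^k\Big).$$

**Proposition 4** [JL1]. *We have*
$$\operatorname{sbtr}(\mu,\rho)=(q-1)^{-\ell(\mu)-\ell(\rho)}\sum_{(a_{ij})}\prod_{i,j}\alpha_{a_{ij}},$$
*summed over the nonnegative integer matrices with row sums $\mu$ and column sums $\rho$.*

*Proof.* After extending scalars, $\mathcal H_n^c$ is a direct sum of simple superalgebras indexed by the strict partitions $\lambda$ of $n$ ([JN]; see [WW, §2]). For $\ell(\lambda)$ even, the summand is a matrix algebra and contributes $\zeta^\lambda_\mu\zeta^\lambda_\rho$ to the trace. For $\ell(\lambda)$ odd, it is a matrix algebra tensored with a two-dimensional Clifford algebra. On its even part $\zeta^\lambda$ is twice the matrix trace, so it contributes $\frac12\zeta^\lambda_\mu\zeta^\lambda_\rho$. By (F),
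$$\operatorname{sbtr}(\mu,\rho)=\sum_\lambda2^{2\epsilon(\lambda)-\ell(\lambda)}\zeta^\lambda_\mu\zeta^\lambda_\rho=(q-1)^{-\ell(\mu)-\ell(\rho)}\langle g_\mu,g_\rho\rangle .$$
By (6),
$$\Big\langle\prod_iQ(qz_i)Q(-z_i),\ \prod_jQ(qw_j)Q(-w_j)\Big\rangle=\prod_{i,j}\alpha(z_iw_j).$$
Take the coefficient of $z^\mu w^\rho$. $\square$

## References

* [BW] F. Barekat and S. van Willigenburg, *Composition of transpositions and equality of ribbon Schur Q-functions*, arXiv:0811.3801.
* [GP] M. Geck and G. Pfeiffer, *On the irreducible characters of Hecke algebras*, Adv. Math. 102 (1993).
* [JL1] N. Jing and N. Liu, *Murnaghan–Nakayama rule and spin bitrace for the Hecke–Clifford algebra*, arXiv:2303.14459.
* [JL2] N. Jing and N. Liu, *A multiparametric Murnaghan–Nakayama rule for Macdonald polynomials*, arXiv:2310.15730.
* [JL3] N. Jing and N. Liu, *A skew Murnaghan–Nakayama rule for Hopf dual pairs*, arXiv:2606.15138.
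* [JN] A. Jones and M. Nazarov, *Affine Sergeev algebra and q-analogues of the Young symmetrizers for projective representations of the symmetric group*, Proc. London Math. Soc. 78 (1999).
* [JP] T. Józefiak and P. Pragacz, *A determinantal formula for skew Q-functions*, J. London Math. Soc. 43 (1991).
* [Mac] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
* [Ok] S. Okada, *Pfaffian formulas and Schur Q-function identities*, arXiv:1706.01029.
* [Ra] A. Ram, *A Frobenius formula for the characters of the Hecke algebras*, Invent. Math. 106 (1991).
* [WW] J. Wan and W. Wang, *Frobenius character formula and spin generic degrees for Hecke–Clifford algebra*, Proc. London Math. Soc. 106 (2013), arXiv:1201.2457.
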